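\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Rp}{\operatorname{Re}}

\title{Pointwise superconvergence of the local discontinuous Galerkin method for linear parabolic equations on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the local discontinuous Galerkin method with alternating fluxes and polynomials of degree $k\ge1$. For the one-dimensional heat equation we prove that both numerical fluxes and all cell averages converge with order $2k+1$ in the maximum norm, on every mesh. No special initial discretization is needed: at positive times the $L^2$ projection of a function in $W^{k,\infty}$ suffices. The order, the regularity and the time factor in the flux estimates are sharp. We then prove the order $2k+1$ at all vertices for periodic convection-diffusion equations with variable coefficients in any dimension $d$. The Cartesian mesh is arbitrary if $d\le2$ or the diffusion matrix is diagonal. Otherwise we assume $h_{\min}\gtrsim h^{2k+2}$.
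\end{abstract}

\section{Introduction}

Nodal superconvergence for parabolic equations goes back to work on continuous Galerkin methods, see \cite{DDW,Thomee80,Bakker}. For the local discontinuous Galerkin (LDG) method \cite{CS}, Celiker and Cockburn \cite{CC} obtained the order $2k+1$ for the numerical traces of steady problems, and Yang and Shu \cite{YS} obtained the order $k+2$ for the heat equation. Using correction functions, Cao and Zhang \cite{CZ} proved that the fluxes for the one-dimensional heat equation converge with order $2k+1$ in the mean square and $2k+\frac12$ at each node. They assume a quasi-uniform mesh, a solution in $W^{2k+2,\infty}$ and specially corrected initial data, and their bounds grow in time. In \cite{CZ2} they raised the pointwise and cell average orders to $2k+1$, again for prepared initial data. Liu, Zhang, Meng and Wu \cite{LZMW} treated $u_t+u_x=u_{xx}$ with generalized fluxes, for quasi-uniform meshes, corrected data and $u\in W^{2k+3,\infty}$. Fourier analysis on uniform meshes indicates that the effect of uncorrected data is transient \cite{GZQ,CK}. In two dimensions, the order $2k$ at nodes is known for the direct DG method with corrected data \cite{ZC}.

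We remove the assumptions on the mesh and on the initialization, and we find the exact regularity required. For the periodic heat equation, started from the $L^2$ projection on any mesh, we prove
\[
\max_j|(u-\hat u_h)(x_{j+\frac12},t)|+t^{\frac12}\max_j|(u_x-\hat q_h)(x_{j+\frac12},t)|
\le C_k\,h^{2k+1}t^{-\frac{k+1}2}\|u_0^{(k)}\|_\infty .
\]
With the initial data of \cite{CZ}, the first maximum is at most $C_kh^{2k+1}\|u_0^{(2k+1)}\|_\infty$ for all $t>0$. These are the extreme cases of Theorem \ref{thm:heat}, which also covers mixed boundary conditions and is shown to be sharp. Theorem \ref{thm:main} gives the order $2k+1$ at every vertex for convection-diffusion equations with variable coefficients in several dimensions, again without corrected data. Convection-diffusion and two-dimensional problems were proposed as future work in \cite{CZ}. We know of no earlier vertex estimate of this order for the multidimensional LDG method.

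The one-dimensional proof rests on a maximum norm resolvent estimate that holds on all meshes; compare \cite{CT} for finite differences and \cite{CLQ} for hybridizable methods on quasi-uniform meshes. We combine it with the correction functions of \cite{CZ}, rewritten as commuting projections, with the Radau reconstruction \cite{MN}, and with the usual contour integrals \cite{Thomee}. In several dimensions we split the error into mixed differences of partially discretized solutions, an idea taken from the sparse grid combination technique \cite{PZ,Reisinger}. Estimates for fractional powers of the discrete Laplacian then replace the inverse inequality.

Section 2 describes the schemes and Section 3 the projections. Section 4 treats the heat equation and Section 5 the general equation. Section 6 lists what remains open.

We write $\|\cdot\|_s$ for the $H^s$ norm and $\|\cdot\|_\infty$ for the maximum norm, and add a subscript for a subdomain. The constant in $\lesssim$ never depends on the mesh. In Sections 2--4 it depends only on $k$, unless we say otherwise.

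\section{LDG schemes}

We first consider
\begin{equation}\label{heat}
u_t=u_{xx}\ \text{ in }(0,2\pi)\times(0,T],\qquad u(\cdot,0)=u_0,
\end{equation}
with periodic conditions or with the mixed conditions $u(0,t)=g_0(t)$, $u_x(2\pi,t)=g_1(t)$. Put $q=u_x$. Let $0=x_{\frac12}<\dots<x_{N+\frac12}=2\pi$ be any mesh, with cells $\tau_j$, centers $x_j$, lengths $h_j$ and $h=\max h_j$. Let $V_h$ be the space of piecewise polynomials of degree at most $k$, where $k\ge1$. We write $v^\pm$ for one-sided limits, $[v]=v^+-v^-$, and $(\cdot,\cdot)_j$ for the inner product on $\tau_j$. Define $D^\pm v\in V_h$ by
\[
(D^\pm v,w)_j=-(v,w_x)_j+v^\pm w^-|_{j+\frac12}-v^\pm w^+|_{j-\frac12},\qquad w\in V_h .
\]
In the mixed case the \emph{exterior values} $v^-|_{\frac12}$ and $v^+|_{N+\frac12}$ must be prescribed. The LDG scheme is
\begin{equation}\label{ldg}
u_{ht}=D^+q_h,\qquad q_h=D^-u_h,
\end{equation}
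with exterior values $g_0$ and $g_1$. Its fluxes are $\hat u_h=u_h^-$ and $\hat q_h=q_h^+$. The other alternating flux, with the other mixed condition, reduces to this one by reflection.

Integration by parts gives
\begin{equation}\label{strong}
(D^-v,w)_j=(v_x,w)_j+[v]w^+|_{j-\frac12},\qquad (D^+v,w)_j=(v_x,w)_j+[v]w^-|_{j+\frac12}.
\end{equation}
Hence, for complex $v,p\in V_h$ and any union of cells $I=(x',x'')$,
\begin{equation}\label{green}
(D^+p,v)_I+(p,D^-v)_I=p^+\overline{v^-}\,\big|_{x'}^{x''},\qquad
2\Rp(D^\pm v,v)_I=|v^\pm|^2\big|_{x'}^{x''}\mp\sum|[v]|^2 .
\end{equation}
The sum is over the nodes in $[x',x'')$ for $D^-$ and in $(x',x'']$ for $D^+$. Taking $w=(x-x_{j\pm\frac12})v_x$ in \eqref{strong} shows that $\|v_x\|_{0,\tau_j}\lesssim\|D^\pm v\|_{0,\tau_j}$. Now bound the nodal values by \eqref{green} and the variation of $|v|^2$ on $\tau_j$ by $2\|v\|_{0,\tau_j}\|v_x\|_{0,\tau_j}$. This gives, on every mesh,
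\begin{equation}\label{sob}
\begin{aligned}
\|v\|_{\infty,I}^2&\lesssim|v^-(x')|^2+\|v\|_{0,I}\|D^-v\|_{0,I},\\
\|v\|_{\infty,I}^2&\lesssim|v^+(x'')|^2+\|v\|_{0,I}\|D^+v\|_{0,I}.
\end{aligned}
\end{equation}

Our second problem is posed on the torus $\mathbb T^d=(\mathbb R/2\pi\bZ)^d$:
\begin{equation}\label{cd}
u_t-\nabla\cdot(a\nabla u+bu)+\tilde b\cdot\nabla u+cu=f,\qquad u(\cdot,0)=u_0 .
\end{equation}
All data are $C^\infty$ on $\mathbb T^d\times[0,T]$, and the matrix $a(x,t)$ is uniformly positive definite. We use a product of $d$ periodic meshes, whose largest and smallest intervals have lengths $h$ and $h_{\min}$. Here $V_h$ denotes the tensor product space and $P$ the $L^2$ projection onto it. A subscript $i$ indicates that an operator acts in $x_i$. The scheme is
\begin{equation}\label{ldgd}
q_{h,i}=D_i^-u_h,\quad p_h=P(aq_h+bu_h),\quad u_{ht}-\sum_iD_i^+p_{h,i}+P(\tilde b\cdot q_h+cu_h)=Pf .
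\end{equation}
By dividing a constant velocity between $b$ and $\tilde b$ one obtains any weighted convective flux, including the upwind flux. Put
\[
Gv=(v,\nabla v),\qquad G_hv=(v,D_1^-v,\dots,D_d^-v),\qquad A=\begin{pmatrix}c&\tilde b^T\\ b&a\end{pmatrix},
\]
with components numbered $0,\dots,d$. Since $(D_i^-)^*=-D_i^+$, the scheme reads $(u_{ht},v)+(AG_hu_h,G_hv)=(f,v)$ for all $v\in V_h$.

\section{Construction of commuting projections}

We work in one dimension, and $w\perp\bP_m$ means orthogonality to the polynomials of degree at most $m$ on each cell. The Gauss--Radau projections $P^\pm v\in V_h$ are defined by $v-P^\pm v\perp\bP_{k-1}$ and $(P^\pm v)^\pm=v$ at the nodes. For $v\in H^1$,
\begin{equation}\label{comm}
D^\pm P^\pm v=Pv_x .
\end{equation}
Here and below, a projection of $v$ takes its exterior values from $v$.

For $v\in V_h$, let $\mathcal R^\pm v$ be the continuous function with nodal values $v^\pm$ and derivative $D^\pm v$. The definition of $D^\pm$ shows that it exists and that $P^\pm\mathcal R^\pm v=v$. On $\tau_j$ the difference $\mathcal R^\pm v-v$ is thus a multiple of $L_{j,k+1}\pm L_{j,k}$, where $L_{j,m}$ is the Legendre polynomial on $\tau_j$. Its maximum modulus there is $|[v]_{j\pm\frac12}|$.

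\begin{lemma}\label{lem:pi}
There are local projections $\Pi_n^\pm:W^{n,\infty}\to V_h$, $0\le n\le k+1$, with $\Pi_0^\pm=P$, $\Pi_1^\pm=P^\pm$ and $v-\Pi_n^\pm v\perp\bP_{k-n}$, such that for $n\le k$
\begin{equation}\label{pi}
D^\mp\Pi_{n+1}^\mp v=\Pi_n^\pm v_x,\qquad (\Pi_{n+1}^\mp v)^\mp=v\ \text{ at the nodes}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\Pi_n^\pm$ has been constructed and $n\le k$. It preserves cell averages, so there is a continuous $W$ with $W_x=\Pi_n^\pm v_x$ and $W=v$ at the nodes. Set $\Pi_{n+1}^\mp v=P^\mp W$. Then \eqref{pi} follows from \eqref{comm}. Integration by parts gives
\begin{equation}\label{mom}
(v-\Pi_{n+1}^\mp v,\phi_x)_j=-(v_x-\Pi_n^\pm v_x,\phi)_j,\qquad\phi\in\bP_k .
\end{equation}
This proves the orthogonality, and for $n=0$ it shows that $\Pi_1^\pm=P^\pm$.
\end{proof}

\begin{remark}\rm
The differences $\Pi_n^\pm-\Pi_{n+1}^\pm$ obey the recursion that defines the correction functions of \cite{CZ}. The interpolant $(u_I^l,q_I^l)$ of that paper is $(\Pi_{l+1}^-u,\Pi_{l+1}^+q)$, so its main theorem uses $u_h(0)=\Pi_{k+1}^-u_0$.
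\end{remark}

\section{Superconvergence for the heat equation}

For a pair $y=(v,p)$ put
\begin{gather*}
\cD y=(p_x,v_x),\qquad\cD_hy=(D^+p,D^-v),\qquad\hat y=(v^-,p^+),\\
\Pi_ny=(\Pi_n^-v,\Pi_n^+p),\qquad\gamma y=(v(0),p(2\pi)).
\end{gather*}
Then $\cD_h\Pi_{n+1}=\Pi_n\cD$ by \eqref{pi}. For $\mu\ne0$ with $|\arg\mu|\le3\pi/8$, consider
\begin{equation}\label{res}
\mu y-\cD y=F,\quad\gamma y=\beta;\qquad\qquad\mu y_h-\cD_hy_h=F_h,
\end{equation}
where $y_h\in V_h^2$ has exterior values $\beta$. In the periodic case all functions are periodic, and $\gamma$ and $\beta$ are read as zero.

\subsection{Maximum norm estimates for the resolvent}

\begin{lemma}\label{lem:res}
On every mesh, $\|y\|_\infty\lesssim|\mu|^{-1}\|F\|_\infty+|\beta|$ and $\|y_h\|_\infty\lesssim|\mu|^{-1}\|F_h\|_\infty+|\beta|$.
\end{lemma}
\begin{proof}
In the periodic case, extend the mesh and all functions to $\mathbb R$. For the first estimate, integrate the scalar equations for $v\pm p$ in their directions of decay. The mixed conditions determine the constants of integration after division by $1+e^{-4\pi\mu}$, which is bounded away from zero in the sector.

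For the second estimate, rescale $x$ so that $|\mu|=1$; the length of the domain will play no role. Write $y_h=(v,p)$, $\Gamma=\|F_h\|_\infty+|\beta|$ and $B=\max(\|y_h\|_\infty,|\beta|)$. Test the equation with $y_h$ on a union of cells $I=(x',x'')$ and take real parts. By \eqref{green},
\begin{equation}\label{loc}
\|y_h\|_{0,I}^2\lesssim\Gamma^2|I|+|p^+v^-|(x')+|p^+v^-|(x'').
\end{equation}
Let $L\ge1$. If $|I|\ge L$, the mean square of $y_h$ on some cell of $I$ is therefore at most $C(\Gamma^2+B^2/L)$. By equivalence of norms on that one cell, $|y_h|$ is bounded there by
\[
\delta=C_1(\Gamma+BL^{-1/2}),\qquad C_1=C_1(k)\ge1 .
\]
Call a cell bad if $|y_h|$ exceeds $\delta$ somewhere on it, and let $I$ be a maximal run of bad cells. Then $|I|<L$. Moreover $|v^-(x')|\le\delta$ and $|p^+(x'')|\le\delta$, because each is an exterior value or a value on a cell that is not bad. By \eqref{loc} and the equation,
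\[
\|y_h\|_{0,I}^2+\|\cD_hy_h\|_{0,I}^2\lesssim\Gamma^2L+\delta B .
\]
Now \eqref{sob} bounds $y_h$ on $I$. As $I$ was any maximal run, $B^2\lesssim\delta^2+\delta B+\Gamma^2L$. Taking $L$ large, depending only on $k$, gives $B\lesssim\Gamma$.
\end{proof}

In the rest of this section,
\begin{equation}\label{par}
0\le n,m\le k+1,\qquad s=n+m,\qquad r=\min(k+1+m,\,2k+1).
\end{equation}

\begin{lemma}\label{lem:err}
Let $F\in W^{s,\infty}$, $F_h=\Pi_nF$ and $K_\mu=\|\cD^sF\|_\infty+|\mu|\,|\gamma\cD^sy|$. Then
\[
|y-\hat y_h|\lesssim h^r|\mu|^{r-s-1}K_\mu\quad\text{at every node}.
\]
If $n\le k$, the cell averages of $y-y_h$ obey the same bound.
\end{lemma}
\begin{proof}
\emph{Step 1.} Suppose that $\mu E-\cD E=\varrho$, $\gamma E=0$ and $\varrho\perp\bP_{\ell-1}$ with $\ell\ge1$. Put $\varrho_0=\varrho$. For $1\le i\le\ell$ there is a continuous $\varrho_i$ that vanishes at the nodes and satisfies $\cD\varrho_i=\varrho_{i-1}$. We have $\|\varrho_i\|_\infty\le h^i\|\varrho\|_\infty$, and $\varrho_i$ has zero cell averages if $i<\ell$. The function $E'=E+\sum_{i=1}^\ell\mu^{i-1}\varrho_i$ solves $\mu E'-\cD E'=\mu^\ell\varrho_\ell$ with $\gamma E'=0$. By Lemma \ref{lem:res}, the nodal values and cell averages of $E$ are $\lesssim h^\ell|\mu|^{\ell-1}\|\varrho\|_\infty$.

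\emph{Step 2: $n=0$.} Lemma \ref{lem:res} applied to $\cD^my$ gives $|\mu|\,\|y^{(m)}\|_\infty+\|y^{(m+1)}\|_\infty\lesssim K_\mu$. Using the second term if $m\le k$ and the first if $m=k+1$, we get
\[
\|y-\Pi_1y\|_\infty\lesssim h^{r-k}|\mu|^{r-k-m-1}K_\mu=:\omega .
\]
The function $\xi=y_h-\Pi_1y$ has zero exterior values and satisfies $\mu\xi-\cD_h\xi=\mu P(y-\Pi_1y)$. Hence $\|y-y_h\|_\infty\lesssim\omega$ by Lemma \ref{lem:res}.

Let $Y$ be obtained from $y_h$ by applying $\mathcal R^-$ and $\mathcal R^+$ to its two components. The jumps of $y_h$ are $\lesssim\omega$, so $\|Y-y_h\|_\infty\lesssim\omega$. The function $E=y-Y$ has the nodal values of $y-\hat y_h$ and the cell averages of $y-y_h$. It satisfies
\[
\mu E-\cD E=(F-PF)+\mu(y_h-Y),\qquad\gamma E=0 .
\]
Apply Step 1 to the second source with $\ell=k$. Apply it to the first with $\ell=r-m\le k+1$, using $\|F-PF\|_\infty\lesssim h^mK_\mu$. Both contributions are $\lesssim h^r|\mu|^{r-m-1}K_\mu$.

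\emph{Step 3: $n\ge1$.} Put $y'=\mu y-F=\cD y$ and $y_h'=\mu y_h-\Pi_nF=\cD_hy_h$, the latter with exterior values $\mu\beta-\gamma F=\gamma y'$. By \eqref{pi}, these solve \eqref{res} with sources $\cD F$ and $\Pi_{n-1}\cD F$. For the parameters $(n-1,m)$ the new problem has the same $K_\mu$. Also
\[
\mu(y-y_h)=(y'-y_h')+(F-\Pi_nF).
\]
The last term has zero fluxes, and zero cell averages if $n\le k$. Induction on $n$ completes the proof.
\end{proof}

\subsection{Superconvergence of the numerical fluxes and cell averages}

Let $e_u(t)$ and $e_q(t)$ be the maxima of $|u-\hat u_h|$ and $|q-\hat q_h|$ over all nodes.

\begin{theorem}\label{thm:heat}
Let $n,m,s,r$ satisfy \eqref{par}, let $u_0\in W^{s,\infty}$ and let $u_h(0)=\Pi_n^-u_0$. In the periodic case put $K=\|u_0^{(s)}\|_\infty$. In the mixed case assume $g_0,g_1\in W^{k+2,1}(0,T)$ and the compatibility conditions
\[
g_0^{(i)}(0)=u_0^{(2i)}(0)\quad(2i<s),\qquad g_1^{(i)}(0)=u_0^{(2i+1)}(2\pi)\quad(2i+1<s),
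\]
and put $K=\|u_0^{(s)}\|_\infty+C_T(\|g_0\|_{W^{k+2,1}}+\|g_1\|_{W^{k+2,1}})$, with $C_T$ depending only on $k$ and $T$. Then, on every mesh,
\begin{equation}\label{main1}
e_u(t)+t^{\frac12}e_q(t)\le C_k\,h^r\,t^{\frac{s-r}2}K,\qquad0<t\le T .
\end{equation}
If $n\le k$, the same holds for the largest cell averages of $u-u_h$ and $q-q_h$.
\end{theorem}
\begin{proof}
Denote the Laplace transform in $t$ by a tilde, and let $z=\mu^2$. The pairs $y=(\mu\tilde u,\tilde q)$ and $y_h=(\mu\tilde u_h,\tilde q_h)$ solve \eqref{res} with $F=(u_0,0)$, $F_h=\Pi_nF$ and $\beta=(\mu\tilde g_0,\tilde g_1)$. For polynomial boundary data, all singularities lie on $(-\infty,0]$. We may then invert the transform along the contour
\[
\{|z|=1/t,\ |\arg z|\le3\pi/4\}\cup\{|z|\ge1/t,\ |\arg z|=3\pi/4\},
\]
on which $\int|e^{zt}||z|^\alpha|dz|\le C_\alpha t^{-\alpha-1}$. In the periodic case $K_\mu=K$, and Lemma \ref{lem:err} gives \eqref{main1}.

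In the mixed case we superpose solutions according to Taylor's formula,
\[
g_\iota(t)=\sum_{i\le k+1}g_\iota^{(i)}(0)\frac{t^i}{i!}+\int_0^tg_\iota^{(k+2)}(t')\frac{(t-t')^{k+1}}{(k+1)!}\,dt',\qquad\iota=0,1 .
\]
Give the datum $g_\iota=t^i/i!$ the weight $\nu=2i+\iota$. First take $u_0$ together with the Taylor terms of weight less than $s$. The compatibility conditions say that $\beta=\sum_{\nu<s}\mu^{-\nu-1}\gamma\cD^\nu F$. Since $\cD^{\nu+1}y=\mu\cD^\nu y-\cD^\nu F$, we get $\gamma\cD^sy=0$, and the argument above applies.

Next take $u_0=0$ and one datum of weight $\nu\ge s$. Then $|\beta|=|\mu|^{-\nu-1}$ and $K_\mu=|\mu|^{s-\nu}$, so
\[
e_u\lesssim h^rt^{(\nu-r)/2},\qquad e_q\lesssim h^rt^{(\nu-r-1)/2}.
\]
This covers the other Taylor terms. The remainders are integrals of time shifts of data with $\nu\ge2k+2\ge r+1$. For these data both bounds are nondecreasing in $t$, so they can be integrated. The cell averages are treated in the same way.
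\end{proof}

The $L^2$ projection is the case $n=0$, and $m=k$ gives the estimate stated in the introduction. For the initial data of \cite{CZ}, that is $n=k+1$, the choices $m=k$ and $m=k+1$ give
\[
\sup_{t>0}e_u(t)\lesssim h^{2k+1}\|u_0^{(2k+1)}\|_\infty,\qquad\sup_{t>0}e_q(t)\lesssim h^{2k+1}\|u_0^{(2k+2)}\|_\infty
\]
under periodic or homogeneous mixed conditions.

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Consider the periodic problem with $u_h(0)=\Pi_n^-u_0$, and fix $t>0$. If $u_0$ is smooth, then on every mesh
\begin{equation}\label{lead}
(u-\hat u_h)(x_{j+\frac12})-\frac1{h_j}\int_{\tau_j}(u-u_h)\,dx=c_kh_j^{2k+1}\partial_x^{2k+1}u(x_j)+O(h^{2k+2}),
\end{equation}
where $c_k=\frac{k!\,(k+1)!}{(2k+1)!\,(2k+2)!}$ and the remainder depends on $u_0$ and $t$. Moreover, for all $n$ and $m$ and for each flux, the power of $h$ in \eqref{main1} cannot be increased, and the factor in $t$ cannot be reduced as $t\to0$.
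\end{theorem}
\begin{proof}
Let $\sigma_i$ be $-$ for even $i$ and $+$ for odd $i$. Put $\phi_{2i}=\partial_t^iu_h$, $\phi_{2i+1}=\partial_t^iq_h$ and
\[
\eta_i=\Pi_{k+1-i}^{\sigma_i}\partial_x^iu-\phi_i,\qquad0\le i\le k+1 .
\]
By \eqref{pi}, $D^{\sigma_i}\eta_i=\eta_{i+1}$. A time derivative only inserts a factor $z$ in the contour integral, so the traces $\eta_i^{\sigma_i}$ are $O(h^{2k+1})$ for $i\le k$. Steps 2 and 3 of Lemma \ref{lem:err} also give $\|y-y_h\|_\infty=O(h^{k+1})$, with constants polynomial in $|\mu|^{\pm1}$. Hence $\|\eta_{k+1}\|_\infty=O(h^{k+1})$. From
\[
\|\eta_i\|_\infty\le O(h^{2k+1})+Ch\|\eta_{i+1}\|_\infty
\]
we get $\|\eta_1\|_\infty=O(h^{2k+1})$. So $\eta_0$ varies by $O(h^{2k+2})$ on each cell. Up to this error, the left side of \eqref{lead} is the average of $\Pi_{k+1}^-u-u$. With $w=\partial_x^ku$, $k$ applications of \eqref{mom} give
\[
(u-\Pi_{k+1}^-u,1)_j=(-1)^k\big(w-P^{\sigma_k}w,(x-x_j)^k/k!\big)_j .
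\]
Now \eqref{lead} follows from $(L_{j,k},(x-x_j)^k/k!)_j=h_j^{k+1}k!/(2k+1)!$ and
\[
w-P^\pm w=\frac{(k+1)!}{(2k+2)!}h_j^{k+1}w^{(k+1)}(x_j)(L_{j,k+1}\pm L_{j,k})+O(h_j^{k+2}).
\]
The same proof gives \eqref{lead} for $q$, with $x_{j-\frac12}$ and $-c_k$.

Let $m=k+1$. Take $u_0=\cos x$, with cells of length $h$ in $(0,\pi)$ and $h/2$ in $(\pi,2\pi)$. Multiply \eqref{lead} by $h_j$ and sum over $j$. The integral of $u-u_h$ is conserved, and it vanishes if $n\le k$. In that case
\[
\Big|\sum_jh_j(u-\hat u_h)(x_{j+\frac12})\Big|=2c_k(1-2^{-2k-1})e^{-t}h^{2k+1}+O(h^{2k+2}).
\]
For $n=k+1$, the factor $e^{-t}$ becomes $1-e^{-t}$. For $\hat q_h$, take $u_0=\sin x$ and use $\int(q-q_h)\,dx=0$.

Let $m\le k$. Take a uniform mesh, $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\int\psi=1$, and
\[
u_0=h^{k+1+m}\,\partial_x^{k+1-n}\sum_j\cos(x_j)\,\psi\Big(\frac{x-x_j}h\Big).
\]
Then $K\lesssim1$. Since $Pu_0^{(n)}=0$ and $u_0$ vanishes near the nodes, $\Pi_n^-u_0=0$ and $u_h\equiv0$. On the other hand, $h^{-r}u(\cdot,t)\to e^{-t}\partial_x^{k+1-n}\cos x$ in $C^1$. So neither flux error is $o(h^r)$.

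Finally, compress these examples by an integer factor $\lambda$ and repeat them periodically. This replaces $(h,t,K)$ by $(h/\lambda,t/\lambda^2,\lambda^sK)$ and leaves $e_u$ and $t^{1/2}e_q$ unchanged, which forces the factor $t^{(s-r)/2}$.
\end{proof}

\begin{remark}\rm
The constant $c_k$ can be compared with the computations in \cite[Example 2]{CZ}, which use mixed conditions. For $N=64$ and $k=3,4$, the leading term in \eqref{lead} has root mean square $6.95\times10^{-11}$ and $2.07\times10^{-15}$. The reported cell average errors are $7.05\times10^{-11}$ and $2.10\times10^{-15}$, and the mean square flux errors are more than ten times smaller.
\end{remark}

\section{Superconvergence for variable coefficients in several dimensions}

We turn to \eqref{cd} and \eqref{ldgd}. Constants may now depend on the coefficients and on fixed exponents and time intervals. Let $|v|_*$ be the maximum of $|v|$ over the mesh vertices, where the limit is taken from the left in every coordinate. We assume that
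\begin{equation}\label{H}
d\le2,\qquad\text{or}\quad a\text{ is diagonal},\qquad\text{or}\quad h_{\min}\ge c_0h^{2k+2}\ \text{ for a fixed }c_0>0 .
\end{equation}

\subsection{Fractional powers of the discrete Laplacian}

On a one-dimensional periodic mesh put $\Lambda_\pm=(I-D^\mp D^\pm)^{1/2}$. Then
\[
\|\Lambda_\pm v\|_0^2=\|v\|_0^2+\|D^\pm v\|_0^2,\qquad D^-\Lambda_-^\theta=\Lambda_+^\theta D^-\quad(\theta\in\mathbb R).
\]
Let $m_\phi v=P(\phi v)$. Part (a) below is in the spirit of Kato's theorem on fractional powers of accretive operators \cite{Kato}.

\begin{lemma}\label{lem:frac}
Let $0\le\epsilon<\frac12<\theta$ and $v\in V_h$. On every mesh, with operator norms taken in $L^2$:
\begin{itemize}
\item[(a)] $\|v\|_\epsilon\lesssim\|\Lambda_\pm^\epsilon v\|_0$ and $\|\Lambda_\pm^\epsilon Pw\|_0\lesssim\|w\|_\epsilon$;
\item[(b)] $\|\Lambda_\pm^\epsilon m_\phi-m_\phi\Lambda_\pm^\epsilon\|\lesssim\|\phi_x\|_\infty$;
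\item[(c)] $\|\Lambda_\pm^\epsilon\Lambda_\mp^{-\epsilon}-I\|\le C_k\epsilon$ if $\epsilon\le\frac14$;
\item[(d)] $\|v\|_\infty\lesssim\|\Lambda_\pm^\theta v\|_0$;
\item[(e)] $\|w-Pw\|_\epsilon+\|w-P^\pm w\|_\epsilon\lesssim h^{k+1-\epsilon}\|w\|_{k+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{green}, $J(v)^2:=\sum|[v]|^2\le2\|v\|_0\|D^\pm v\|_0$.

(a) For $\varphi\in V_h$ and $w\in H^1$, \eqref{strong} gives
\[
(D^\pm\varphi,w)+(\varphi,w_x)=\sum[\varphi]\big((Pw)^\mp-w\big).
\]
As $w-Pw$ has mean zero on $\tau_j$, we have $\|w-Pw\|_{\infty,\tau_j}^2\lesssim\|w\|_{0,\tau_j}\|w_x\|_{0,\tau_j}$. Hence
\begin{equation}\label{ao}
|(D^\pm\varphi,w)+(\varphi,w_x)|\lesssim\big(\|\varphi\|_0\|D^\pm\varphi\|_0\|w\|_0\|w_x\|_0\big)^{1/2}.
\end{equation}
Let $\lambda,\nu\in\{1,2,4,\dots\}$. Let $v$ lie in the spectral subspace of $\Lambda_\pm$ for $[\lambda,2\lambda)$, and $w$ in that of $(1-\partial_x^2)^{1/2}$ for $[\nu,2\nu)$. If $\lambda>\nu$, write $v=D^\mp\varphi$ with $\|\varphi\|_0\lesssim\|v\|_0/\lambda$ and apply \eqref{ao} to $\varphi,w$. If $\nu>\lambda$, write $w=W_x$ with $\|W\|_0\lesssim\|w\|_0/\nu$ and apply \eqref{ao} to $v,W$. In all cases
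\[
|(v,w)|\lesssim\min(\lambda/\nu,\nu/\lambda)^{1/2}\|v\|_0\|w\|_0 .
\]
By Schur's test, $|(v,w)|\lesssim\|\Lambda_\pm^\alpha v\|_0\|w\|_{-\alpha}$ for general $v,w$ and $|\alpha|<\frac12$. Take $\alpha=\epsilon$ and $\alpha=-\epsilon$.

(b) We may assume that $\phi$ is real and $\|\phi_x\|_\infty=1$. For real $v,w\in V_h$, \eqref{strong} gives
\[
([D^-,m_\phi]v,w)=(\phi_xv,w)-\sum[v](m_\phi w-\phi w)^+-\sum[w](m_\phi v-\phi v)^- .
\]
Since $\|m_\phi w-\phi w\|_{\infty,\tau_j}\lesssim h_j^{1/2}\|w\|_{0,\tau_j}$, this is $\lesssim\|v\|_0\|w\|_0+J(v)\|w\|_0+\|v\|_0J(w)$. The commutator with $D^+$ is the adjoint and obeys the same bound.

The operator $\cD_h$ is skew-adjoint. For real $\mu$ with $|\mu|\ge1$, the resolvent $R_\mu=(\mu-\cD_h)^{-1}$ and its adjoint $-R_{-\mu}$ therefore satisfy
\[
|\mu|\,\|R_\mu y\|_0+|\mu|^{1/2}J(R_\mu y)\lesssim\|y\|_0 .
\]
Thus $[R_\mu,m_\phi]=R_\mu[\cD_h,m_\phi]R_\mu$ has norm $\lesssim|\mu|^{-3/2}$. Let $\Lambda=\operatorname{diag}(\Lambda_-,\Lambda_+)$ and $\mu^2=1+\alpha$. Then $(\alpha+\Lambda^2)^{-1}=(R_\mu-R_{-\mu})/(2\mu)$, whose commutator with $m_\phi$ is $\lesssim(1+\alpha)^{-5/4}$. For $0<\epsilon<\frac12$, insert this into
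\[
\Lambda^\epsilon=\frac{\sin(\pi\epsilon/2)}\pi\int_0^\infty\alpha^{\epsilon/2}\big(\alpha^{-1}-(\alpha+\Lambda^2)^{-1}\big)\,d\alpha .
\]
The resulting integral converges.

(c) By (a) and its adjoint, the entire function $z\mapsto\Lambda_\pm^z\Lambda_\mp^{-z}$ is bounded by $C_k$ on $\Rp z=\pm\frac14$, hence in the strip between. Apply the Schwarz lemma.

(d) Start \eqref{sob} from a cell on which the mean square of $v$ is smallest. This gives $\|v\|_\infty^2\lesssim\|v\|_0\|\Lambda_\pm v\|_0$. Apply it to the dyadic spectral pieces of $v$ and sum.

(e) Let $e$ be one of the errors and $\delta>0$. Distinguishing whether $x$ and $x+\delta$ lie in the same cell, we find
\[
\|e(\cdot+\delta)-e\|_0^2\lesssim\delta\sum_j\big(h_j\|e_x\|_{0,\tau_j}^2+\|e\|_{\infty,\tau_j}^2\big)\lesssim\delta h^{2k+1}\|w\|_{k+1}^2 .
\]
The left side is also $\lesssim h^{2k+2}\|w\|_{k+1}^2$. For $\epsilon>0$, integrate the smaller bound against $\delta^{-1-2\epsilon}d\delta$.
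\end{proof}

\subsection{Partially discretized solutions}

Extend $A$ smoothly to $t\in[-1,T]$, keeping $a$ positive definite, and diagonal if it was so. Let $\bZ_d=\{1,\dots,d\}$ and $S\subset\bZ_d$. Let $V_S$ consist of the functions that are piecewise of degree at most $k$ in each $x_i$, $i\in S$, and smooth in the other variables. Put $P_S=\prod_{i\in S}P_i$ and $P_S^-=\prod_{i\in S}P_i^-$. Let $G_S$ be $G$ with $\partial_i$ replaced by $D_i^-$ for $i\in S$, and let $\mathbf e_0,\dots,\mathbf e_d$ be the unit vectors. Define
\[
\|w\|_{(S)}=\Big\|\prod_{i\in S}(1-\partial_i^2)^{\epsilon/2}w\Big\|_0 .
\]
We write $w=\cO_S(\eta)$ if $\sup_t\|\partial^\alpha w\|_{(S)}\le C_\alpha\eta$ for every derivative $\partial^\alpha$ in $t$ and in the $x_i$ with $i\notin S$. This property is preserved under multiplication by smooth functions. We call $\epsilon\in[0,\frac12)$ \emph{admissible} if $a$ is diagonal or $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ is a small constant depending on $k$, $d$ and $a$.

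\begin{lemma}\label{lem:reg}
Let $\epsilon$ be admissible, and let $w(t)\in V_S$ satisfy
\begin{equation}\label{par5}
(w_t,v)+(AG_Sw,G_Sv)=(F,G_Sv),\qquad v\in V_S .
\end{equation}
\begin{itemize}
\item[(i)] If $w$ vanishes near $t=-1$ and $F=\cO_S(\eta)$, then $G_Sw=\cO_S(\eta)$.
\item[(ii)] If $S=\bZ_d$, $F=0$ on $[t_1,T]$ and $\|w(t_1)\|_0\le\eta$, then $G_Sw=\cO_S(\eta)$ on $[t_2,T]$ for each fixed $t_2>t_1$.
\end{itemize}
\end{lemma}
\begin{proof}
The derivative $\partial^\alpha w$ satisfies \eqref{par5} with source $\partial^\alpha F-[\partial^\alpha,A]G_Sw$. In case (i), the energy estimate and induction on $|\alpha|$ give $\int\|G_S\partial^\alpha w\|_0^2\,dt\lesssim\eta^2$. In case (ii), the energy estimate gives this for $\alpha=0$. If $\chi(t)$ is a cutoff vanishing near $t_1$, then $\chi\partial_t^{i+1}w$ has the source
\[
-\chi[\partial_t^{i+1},A]G_Sw-\chi'\partial_t^i(AG_Sw),
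\]
so induction works on shrinking time intervals. As all time derivatives are included, $\sup_t\|G_S\partial^\alpha w\|_0\lesssim\eta$ in both cases.

We next prove an elliptic estimate. Let $\emptyset\ne U\subset S$, $w'\in V_S$ and $z=G_Sw'$, and suppose that $(Az,G_Sv)=(F',G_Sv)$ for all $v\in V_S$. We claim that
\begin{equation}\label{ell}
\|z\|_{(U)}\lesssim\|F'\|_{(U)}+\Sigma,\qquad\Sigma:=\sum_{U'\subsetneq U}\|z\|_{(U')} .
\end{equation}
Note first that $\|w'\|_{(U)}\lesssim\Sigma$, because $\|\Lambda_-^\epsilon v\|_0\le\|v\|_0+\|D^-v\|_0$. Put $\mathcal K_0=\prod_{i\in U}\Lambda_{-,i}^\epsilon$. For $l\in U$, obtain $\mathcal K_l$ from $\mathcal K_0$ by replacing $\Lambda_{-,l}$ with $\Lambda_{+,l}$. For all other $l$ put $\mathcal K_l=\mathcal K_0$. By Lemma \ref{lem:frac}(a), each $\|\mathcal K_l\cdot\|_0$ is equivalent to $\|\cdot\|_{(U)}$ on $V_S$. The test function $v=\mathcal K_0^2w'$ has $(G_Sv)_l=\mathcal K_l^2z_l$, so
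\[
\sum_{l,l'}\big(\mathcal K_lP_S(A_{ll'}z_{l'}),\mathcal K_lz_l\big)\lesssim\|F'\|_{(U)}\|z\|_{(U)} .
\]
Expand $A_{ll'}$ in its rapidly convergent Fourier series. Each term is a product of functions of one variable, so Lemma \ref{lem:frac}(b) applies to each factor and gives
\[
\|\mathcal K_lP_S(A_{ll'}z_{l'})-P_S(A_{ll'}\mathcal K_lz_{l'})\|_0\lesssim\Sigma .
\]
The terms with $l=0$ or $l'=0$ are $\lesssim\Sigma\|z\|_{(U)}$. What remains is $\sum_{l,l'\ge1}(a_{ll'}\mathcal K_lz_{l'},\mathcal K_lz_l)$. If $a$ is diagonal, this is at least $c\sum_{l\ge1}\|\mathcal K_lz_l\|_0^2$. The same holds for any $a$ if $\epsilon\le\epsilon_0$, because $\|\mathcal K_l\mathcal K_{l'}^{-1}-I\|\le C\epsilon$ by Lemma \ref{lem:frac}(c). This proves \eqref{ell}.

Apply \eqref{ell} at each time to $w'=\partial^\alpha w$, with $F'=\partial^\alpha F-[\partial^\alpha,A]G_Sw-w_t'\mathbf e_0$. As above, $\|w_t'\|_{(U)}\lesssim\sum_{U'\subsetneq U}\|G_Sw_t'\|_{(U')}$. Induction on $|U|$, and for each $U$ on $|\alpha|$, completes the proof.
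\end{proof}

We also need an embedding. Let $w\in V_S$, $S\neq\emptyset$, and $G_Sw=\cO_S(\eta)$. Then $\Lambda_{-,l}\prod_{i\in S}\Lambda_{-,i}^\epsilon\partial^\alpha w$ is $\lesssim\eta$ in $L^2$ for each $l\in S$. The operators $\Lambda_{-,i}$ commute, so the same is true of $\prod_{i\in S}\Lambda_{-,i}^{\epsilon+1/|S|}\partial^\alpha w$. Use Lemma \ref{lem:frac}(d) in the variables of $S$ and Sobolev's inequality in the others. We obtain
\begin{equation}\label{emb}
\|w\|_\infty\lesssim\eta\ \ \text{ if }\epsilon+\tfrac1{|S|}>\tfrac12,\qquad
\|w\|_\infty\lesssim h_{\min}^{1-|S|/2}\eta\ \ \text{ if }\epsilon>0,\ |S|\ge2 .
\end{equation}
The second bound uses $\theta=\frac12+\epsilon$ and $\|\Lambda_{-,i}\|\lesssim h_{\min}^{-1}$.

Now let $u$ be any smooth function on $\mathbb T^d\times[-1,T]$ that vanishes near $t=-1$, and define $f$ by \eqref{cd}. Until Proposition \ref{prop:prep}, constants depend on $u$ only through a factor equal to one of its $C^\ell$ norms. Let $u^S(t)\in V_S$ solve \eqref{par5} with $F=f\mathbf e_0$ and $u^S(-1)=0$. For $S\ne\bZ_d$ this is a finite strongly parabolic system with smooth coefficients in the variables outside $S$, so it has a unique smooth solution. We have $u^\emptyset=u$, and $u^{\bZ_d}$ solves the LDG scheme. Put
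\[
\mathcal Az=Az+z_{0,t}\mathbf e_0,\qquad Z^S=G_Su^S,\qquad\Phi^S=\mathcal AZ^S-f\mathbf e_0 .
\]
The equation for $u^S$ says that $\Phi^S\perp G_SV_S$. Define the mixed differences
\[
\Delta Z^S=\sum_{U\subset S}(-1)^{|S\setminus U|}Z^U,\qquad w^S=\sum_{U\subset S}(-1)^{|S\setminus U|}P^-_{S\setminus U}u^U\in V_S,
\]
and define $\Delta\Phi^S$ in the same way as $\Delta Z^S$.

\begin{lemma}\label{lem:mix}
For admissible $\epsilon$, both $\Delta Z^S$ and $G_Sw^S$ are $\cO_S(h^{(k+1-\epsilon)|S|})$.
\end{lemma}
\begin{proof}
Let $\mathsf P_i$ apply $P_i$ to component $i$ of a vector and $P_i^-$ to the other components. Let $\mathsf P_i'$ apply $P_i^+$ to component $i$ and $P_i$ to the others. For $i\notin U$, $v\in V_U$ and $\Phi$ smooth in the variables outside $U$,
\begin{equation}\label{two}
\mathsf P_iG_Uv=G_{U\cup\{i\}}P_i^-v,\qquad\Phi\perp G_UV_U\ \Longrightarrow\ \mathsf P_i'\Phi\perp G_{U\cup\{i\}}V_{U\cup\{i\}} .
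\end{equation}
The first statement is \eqref{comm}. The hypothesis of the second means that
\[
P_U\Phi_0=\sum_{l\in U}D_l^+P_U\Phi_l+\sum_{l\notin U}\partial_lP_U\Phi_l .
\]
Apply $P_i$ to this identity and use $P_i\partial_i=D_i^+P_i^+$.

Substituting $Z^U=\sum_{U'\subset U}\Delta Z^{U'}$ and using \eqref{two}, we find
\[
G_Sw^S=\sum_{U\subset S}\prod_{i\in S\setminus U}(-\mathsf P_i)Z^U=\Delta Z^S+\rho,\qquad\rho=\sum_{U\subsetneq S}\prod_{i\in S\setminus U}(I-\mathsf P_i)\Delta Z^U .
\]
The same algebra for $\Phi$ shows that
\[
\Delta\Phi^S+\rho'\perp G_SV_S,\qquad\rho'=\sum_{U\subsetneq S}\prod_{i\in S\setminus U}(I-\mathsf P_i')\Delta\Phi^U .
\]
Here $\Phi^\emptyset$ is smooth, and $\Delta\Phi^U=\mathcal A\Delta Z^U$ for $U\ne\emptyset$. So for $S\ne\emptyset$, $w^S$ satisfies \eqref{par5} with $F=\mathcal A\rho-\rho'$.

We use induction on $|S|$, the case $S=\emptyset$ being trivial. In $\rho$ and $\rho'$, each projection error acts in a variable in which $\Delta Z^U$ and $\Delta\Phi^U$ are smooth. By Lemma \ref{lem:frac}(e) it gains a factor $h^{k+1-\epsilon}$. Hence $\rho$ and $\rho'$ are $\cO_S(h^{(k+1-\epsilon)|S|})$, and Lemma \ref{lem:reg}(i) applies.
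\end{proof}

It remains to study the discretization in a single direction.

\begin{lemma}\label{lem:one}
On every mesh, $\|u^{\{1\}}-u\|_{-k}\lesssim h^{2k+1}$. On each hyperplane $x_1=x_{j+\frac12}$,
\[
|(u^{\{1\}})^--u|+|(P_1\Phi_1^{\{1\}})^+-\Phi_1^\emptyset|\lesssim h^{2k+1}.
\]
\end{lemma}
\begin{proof}
Take $\epsilon=0$ and write $\cO=\cO_{\{1\}}$, $\Phi=\Phi^{\{1\}}$ and $e=Z^{\{1\}}-Z^\emptyset$. By Lemma \ref{lem:mix}, $e=\cO(h^{k+1})$. Put $\Psi=\Phi_0-\sum_{l\ge2}\partial_l\Phi_l$, and define $\Psi^\emptyset$ likewise. The equations for $u^{\{1\}}$ and $u$ read $D_1^+P_1\Phi_1=P_1\Psi$ and $\partial_1\Phi_1^\emptyset=\Psi^\emptyset$. Set
\begin{gather*}
E_1=\mathcal R_1^-u^{\{1\}}-u,\qquad E_2=\mathcal R_1^+P_1\Phi_1-\Phi_1^\emptyset,\\
\varrho_1=e_0-E_1,\qquad\varrho_2=(Ae)_1-E_2,\qquad\varrho_3=(P_1-I)\Psi .
\end{gather*}
We must bound $E=(E_1,E_2)$ on the hyperplanes. This function is continuous and satisfies
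\begin{equation}\label{sys}
\partial_1E_1=e_1,\qquad\partial_1E_2=e_{0,t}+(Ae)_0-\sum_{l\ge2}\partial_l(Ae)_l+\varrho_3 .
\end{equation}
Moreover,
\[
\varrho_1=(P_1^--I)(u+E_1),\qquad\varrho_2=(I-P_1)\Phi_1+(P_1^+-I)(\Phi_1^\emptyset+E_2).
\]
So $\varrho=(\varrho_1,\varrho_2,\varrho_3)$ is orthogonal to $\bP_{k-1}$ in $x_1$. It is also $\cO(h^{k+1})$. Indeed, $\Phi$ and $\Psi$ differ from smooth functions by $\cO(h^{k+1})$, which bounds $\varrho_3$; then $\partial_1E=\cO(h^{k+1})$ by \eqref{sys}, which bounds $\varrho_1$ and $\varrho_2$.

Call a differential operator \emph{tangential} if it involves only $\partial_t,\partial_2,\dots,\partial_d$ and has smooth coefficients independent of the mesh. Since $e_l=\partial_le_0$ for $l\ge2$ and $a_{11}>0$, there is a tangential $\mathcal T$ with $e=\mathcal T(e_0,(Ae)_1)$. Hence \eqref{sys} has the form
\[
\partial_1E=\mathcal ME+\mathcal B_1\varrho,
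\]
with $\mathcal M$ and $\mathcal B_1$ tangential. Let $\varrho^{[i]}$ be the $i$-fold antiderivative of $\varrho$ in $x_1$, taken from the left end of each cell. For $1\le i\le k$ it is continuous, vanishes on the hyperplanes, and is $\cO(h^{k+1+i})$. Define tangential operators $\mathcal B_{i+1}=\mathcal M\mathcal B_i-[\partial_1,\mathcal B_i]$, and put
\[
E'=E-\sum_{i=1}^k\mathcal B_i\varrho^{[i]} .
\]
Then $E'=E$ on the hyperplanes. Since $(\partial_1-\mathcal M)\mathcal B_i\varrho^{[i]}=\mathcal B_i\varrho^{[i-1]}-\mathcal B_{i+1}\varrho^{[i]}$, we have
\[
\partial_1E'-\mathcal ME'=\mathcal B_{k+1}\varrho^{[k]}=:(\kappa_1,\kappa_2)=\cO(h^{2k+1}).
\]
The first equation says that $\mathcal TE'=GE_1'-\kappa_1\mathbf e_1$. The second then gives
\[
(E'_{1,t},v)+(AGE_1',Gv)=(\kappa_1A\mathbf e_1-\kappa_2\mathbf e_0,Gv),\qquad v\in H^1(\mathbb T^d).
\]
As $E_1'$ vanishes near $t=-1$, the energy argument at the start of Lemma \ref{lem:reg} yields $GE_1'=\cO(h^{2k+1})$. Consequently $E_2'=(A\mathcal TE')_1$ and $\partial_1E'$ are $\cO(h^{2k+1})$. Sobolev's inequality gives $\|E'\|_\infty\lesssim h^{2k+1}$.

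Finally, $e_0=E_1'+\varrho_1+\sum_i(\mathcal B_i\varrho^{[i]})_1$, and $\varrho^{[i]}=\partial_1^{k-i}\varrho^{[k]}$ in the sense of distributions for $0\le i\le k$. This gives the bound in $H^{-k}$.
\end{proof}

\begin{proposition}\label{prop:prep}
Assume \eqref{H}, and let $u$ be a smooth solution of \eqref{cd} on $[t_1,T]$, where $0\le t_1<T$. There is a solution $\bar u_h$ of \eqref{ldgd} on $[t_1,T]$ such that
\[
h^k\|u-\bar u_h\|_0+\|u-\bar u_h\|_{-k}+|u-\bar u_h|_*\lesssim h^{2k+1}\|u\|_{C^\ell},
\]
where $\ell$ depends only on $k$ and $d$.
\end{proposition}
\begin{proof}
Extend $u$ smoothly to $[-1,T]$, with control of its $C^\ell$ norm, so that it vanishes near $t=-1$. Take $\bar u_h=u^{\bZ_d}$. Then $\bar u_h-u=\sum_{S\ne\emptyset}(\Delta Z^S)_0$. The first two estimates follow from Lemma \ref{lem:mix} with $\epsilon=0$ and Lemma \ref{lem:one}.

Inverting the definition of $w^S$ gives $\bar u_h=\sum_SP^-_{\bZ_d\setminus S}w^S$. The projections $P_i^-$ preserve left limits at nodes, and $w^\emptyset=u$. Hence
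\[
|u-\bar u_h|_*\le\sum_{S\ne\emptyset}|w^S|_* .
\]
Lemma \ref{lem:one} bounds the terms with $|S|=1$, so let $|S|\ge2$. If $d\le2$ or $a$ is diagonal, there is an admissible $\epsilon>\frac12-\frac1d$. Then Lemma \ref{lem:mix} and \eqref{emb} give
\[
\|w^S\|_\infty\lesssim h^{(k+1-\epsilon)|S|}\lesssim h^{2k+1}.
\]
In the third case of \eqref{H}, take $\epsilon=\min(\epsilon_0,1/d)$. Then
\[
\|w^S\|_\infty\lesssim h^{(k+1-\epsilon)|S|}h^{-(k+1)(|S|-2)}=h^{2k+2-\epsilon|S|}\lesssim h^{2k+1}.
\]
\end{proof}

\subsection{Superconvergence at the vertices}

\begin{theorem}\label{thm:main}
Assume \eqref{H}, and fix $0<t_0<T$ and $M\ge0$. Let $u$ solve \eqref{cd}, let $u_h$ solve \eqref{ldgd} with any initial value in $V_h$, and put $e^0=u_0-u_h(0)$. Then
\begin{equation}\label{main2}
|(u-u_h)(t)|_*\le C\big(h^{2k+1}+h^{k+1}\|e^0\|_0+\|e^0\|_{-M}\big),\qquad t_0\le t\le T,
\end{equation}
with $C$ independent of the mesh and of $u_h(0)$. In particular, the order is $2k+1$ if $u_h(0)$ is the $L^2$ or the Gauss--Radau projection of $u_0$. For $d=1$, the flux error $au_x+bu-p_h^+$ obeys the same bound at every node.
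\end{theorem}
\begin{proof}
We may assume that $M$ is an integer with $M\ge k+d+3$. Take $\bar u_h$ from Proposition \ref{prop:prep} with $t_1=0$. Then $\zeta=u_h-\bar u_h$ solves the scheme with $f=0$, and
\[
\eta:=\|\zeta(0)\|_{-M}+h^{k+1}\|\zeta(0)\|_0
\]
is bounded by the right side of \eqref{main2}. We show that $|\zeta(t)|_*\lesssim\eta$ for $t\ge t_0$.

\emph{Step 1: negative norms.} Let $\psi$ solve \eqref{cd} with $f=0$ and $\psi(t_1)=\zeta(t_1)$. We claim that
\begin{equation}\label{neg}
\|(\zeta-\psi)(t)\|_{-M}\lesssim h^{k+1}\|\zeta(t_1)\|_0,\qquad t\ge t_1 .
\end{equation}
Let $\varphi$ solve the adjoint equation backward from time $t$, with $\|\varphi(t)\|_M=1$. Then $\varphi$ stays bounded in $H^M$, and $\Phi^*=A^TG\varphi-\varphi_t\mathbf e_0$ is orthogonal to $GV_\emptyset$. Let $\mathsf P=\prod_i\mathsf P_i$, $\mathsf P'=\prod_i\mathsf P_i'$ and $P^-=P^-_{\bZ_d}$. By \eqref{two},
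\[
\frac d{dt}(\zeta,P^-\varphi)=\big(G_h\zeta,\ \mathsf P'\Phi^*-A^T\mathsf PG\varphi+P^-\varphi_t\,\mathbf e_0\big).
\]
The second argument would vanish without the projections, so it is $O(h^{k+1})$ in $L^2$. Now integrate in time, use the energy estimate for $\zeta$, and note that $(\psi,\varphi)$ is constant. This proves \eqref{neg}. Taking $t_1=0$ gives $\|\zeta(t)\|_{-M}\lesssim\eta$ on $[0,T]$.

\emph{Step 2: the $L^2$ norm.} We follow Nash's argument \cite{Nash}. By Lemma \ref{lem:frac}(a), $\|\zeta\|_{1/4}\lesssim\|G_h\zeta\|_0$. Interpolation with Step 1 gives
\[
\|\zeta\|_0^{1+\vartheta}\lesssim\eta^\vartheta\|G_h\zeta\|_0,\qquad\vartheta=1/(4M).
\]
By the energy inequality, $X=e^{-Ct}\|\zeta\|_0^2/\eta^2$ satisfies $X'\le-cX^{1+\vartheta}$. Hence $X(t)\le(c\vartheta t)^{-1/\vartheta}$, and $\|\zeta(t_0/2)\|_0\lesssim\eta$.

\emph{Step 3: pointwise values.} If $d\le2$ or $a$ is diagonal, Lemma \ref{lem:reg}(ii) and \eqref{emb} give $\|\zeta(t)\|_\infty\lesssim\eta$ for $t\ge t_0$.

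In the third case of \eqref{H}, let $t_1<t_2$ and take $\psi$ as in Step 1. On $[t_2,T]$, every $C^\ell$ norm of $\psi$ is $\lesssim\|\zeta(t_1)\|_0$ by parabolic smoothing. So is $\|\zeta(t_2)\|_{1/4}$, by Lemma \ref{lem:reg}(ii). Interpolating with \eqref{neg},
\[
\|(\zeta-\psi)(t_2)\|_0\lesssim h^\kappa\|\zeta(t_1)\|_0,\qquad\kappa=(k+1)/(4M+1).
\]
Apply Proposition \ref{prop:prep} to $\psi$ on $[t_2,T]$. There $\zeta=\bar\psi_h+\zeta'$, where $\zeta'$ again solves the scheme with $f=0$, and
\[
|\bar\psi_h|_*\lesssim\|\zeta(t_1)\|_0,\qquad\|\zeta'(t_2)\|_0\lesssim h^\kappa\|\zeta(t_1)\|_0 .
\]
Repeat this $\lceil(k+1)d/\kappa\rceil$ times on successive subintervals of $[t_0/2,t_0]$. The last remainder is $\lesssim h^{(k+1)d}\eta$ in $L^2$, hence $\lesssim h_{\min}^{-d/2}h^{(k+1)d}\eta\lesssim\eta$ pointwise. This proves \eqref{main2}.

For the two projections, $\|e^0\|_0\lesssim h^{k+1}$ and $\|e^0\|_{-k}\lesssim h^{2k+1}$. If $d=1$, Lemma \ref{lem:one} bounds the flux error of $\bar u_h$. The flux $p=P(AG_h\zeta)_1$ of $\zeta$ satisfies $D^+p=\zeta_t+P(AG_h\zeta)_0$. So $\|\Lambda_+p\|_0\lesssim\eta$ by Lemma \ref{lem:reg}(ii), and Lemma \ref{lem:frac}(d) completes the proof.
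\end{proof}

The order in \eqref{main2} is optimal in every dimension, since the example of Theorem \ref{thm:sharp} is a solution that depends only on $x_1$.

\section{Concluding remarks}

For the heat equation, the pointwise order $2k+1$ requires neither a quasi-uniform mesh nor corrected initial data. The corrections have a precise effect: they trade regularity of $u_0$ for uniformity as $t\to0$, at the rate given by Theorem \ref{thm:heat}. The order persists at the vertices for variable coefficients in any dimension.

One mesh restriction remains. For $d\ge3$ and a nondiagonal diffusion matrix we have assumed $h_{\min}\gtrsim h^{2k+2}$, and we do not know whether any such condition is necessary. In Section 5 we have also not minimized the regularity of the data, and we have treated only periodic boundary conditions. The generalized diffusive fluxes and the Dirichlet problem of \cite{LZMW} are not covered by our results.

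\begin{thebibliography}{99}
\bibitem{Bakker} M. Bakker, \emph{Galerkin methods for even-order parabolic equations in one space variable}, Report NW 81/80, Mathematisch Centrum, Amsterdam, 1980.
\bibitem{CZ} W. Cao and Z. Zhang, \emph{Superconvergence of local discontinuous Galerkin methods for one-dimensional linear parabolic equations}, Math. Comp., 85 (2016), pp. 63--84. We refer to the version arXiv:1401.5150.
\bibitem{CZ2} W. Cao and Z. Zhang, \emph{Point-wise and cell average error estimates of the DG and LDG methods for 1D hyperbolic and parabolic equations} (in Chinese), Sci. Sin. Math., 45 (2015), pp. 1115--1132.
\bibitem{CC} F. Celiker and B. Cockburn, \emph{Superconvergence of the numerical traces of discontinuous Galerkin and hybridized methods for convection-diffusion problems in one space dimension}, Math. Comp., 76 (2007), pp. 67--96.
\bibitem{CK} N. Chalmers and L. Krivodonova, \emph{Spatial and modal superconvergence of the discontinuous Galerkin method for linear equations}, arXiv:1501.02851.
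\bibitem{CLQ} H. Chen, H. Leng and W. Qiu, \emph{A unified analysis of maximum-norm estimates for a class of HDG methods for parabolic problem in polyhedral domains}, arXiv:2608.07096.
\bibitem{CS} B. Cockburn and C.-W. Shu, \emph{The local discontinuous Galerkin method for time-dependent convection-diffusion systems}, SIAM J. Numer. Anal., 35 (1998), pp. 2440--2463.
\bibitem{CT} M. Crouzeix and V. Thom\'ee, \emph{Resolvent estimates in $l_p$ for discrete Laplacians on irregular meshes and maximum-norm stability of parabolic finite difference schemes}, Comput. Methods Appl. Math., 1 (2001), pp. 3--17.
\bibitem{DDW} J. Douglas, Jr., T. Dupont and M. F. Wheeler, \emph{A quasi-projection analysis of Galerkin methods for parabolic and hyperbolic equations}, Math. Comp., 32 (1978), pp. 345--362.
\bibitem{GZQ} W. Guo, X. Zhong and J.-M. Qiu, \emph{Superconvergence of discontinuous Galerkin and local discontinuous Galerkin methods: eigen-structure analysis based on Fourier approach}, J. Comput. Phys., 235 (2013), pp. 458--485.
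\bibitem{Kato} T. Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan, 13 (1961), pp. 246--274.
\bibitem{LZMW} X. Liu, D. Zhang, X. Meng and B. Wu, \emph{Superconvergence of local discontinuous Galerkin methods with generalized alternating fluxes for 1D linear convection-diffusion equations}, arXiv:1912.08732.
\bibitem{MN} C. Makridakis and R. H. Nochetto, \emph{A posteriori error analysis for higher order dissipative methods for evolution problems}, Numer. Math., 104 (2006), pp. 489--514.
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958), pp. 931--954.
\bibitem{PZ} C. Pflaum and A. Zhou, \emph{Error analysis of the combination technique}, Numer. Math., 84 (1999), pp. 327--350.
\bibitem{Reisinger} C. Reisinger, \emph{Analysis of linear difference schemes in the sparse grid combination technique}, arXiv:0710.0491.
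\bibitem{Thomee80} V. Thom\'ee, \emph{Negative norm estimates and superconvergence in Galerkin methods for parabolic problems}, Math. Comp., 34 (1980), pp. 93--113.
\bibitem{Thomee} V. Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed., Springer, Berlin, 2006.
\bibitem{YS} Y. Yang and C.-W. Shu, \emph{Analysis of sharp superconvergence of local discontinuous Galerkin method for one-dimensional linear parabolic equations}, J. Comput. Math., 33 (2015), pp. 323--340.
\bibitem{ZC} X. Zhang and W. Cao, \emph{Superconvergence of the direct discontinuous Galerkin method for two-dimensional nonlinear convection-diffusion equations}, arXiv:2111.03986.
\end{thebibliography}

\end{document}
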